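\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\stCM}{\underline{\mathrm{CM}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
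\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}

\begin{document}

\title{Finite triangulated categories: standardness and Calabi-Yau dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a Hom-finite Krull-Schmidt triangulated category over an algebraically closed field, with finitely many indecomposables. Assuming only that $\T$ is algebraic, we find all relations between its suspension and its Serre functor, and hence its Calabi-Yau dimension. Nonstandard categories are included. Outside the semisimple case, the answer is the same for isomorphisms of linear functors, of triangle functors and of dg functors. The main step is to realize $\T$ as the stable category of graded Cohen-Macaulay modules over a hypersurface. This also gives the exact list of Auslander-Reiten quivers that carry a nonstandard category; these occur only in characteristics $2$, $3$ and $5$. Finally, we show that algebraicity cannot be dropped: in characteristic $0$ there is a triangulated category with two indecomposables whose suspension has infinite order.
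\end{abstract}

\maketitle

\section{Introduction}

A triangulated category with suspension $\Sigma$ and Serre functor $S$ is $d$-Calabi-Yau if $S\cong\Sigma^d$ as triangle functors, and weakly $d$-Calabi-Yau if the underlying linear functors are isomorphic. When there are only finitely many indecomposables, the action of $S$ and $\Sigma$ on objects can be read from the Auslander-Reiten (AR) quiver. The difficulty lies in their action on morphisms.

Following work of Erdmann, Bia\l kowski and Skowro\'nski \cite{ES,BS}, Dugas computed the weak Calabi-Yau dimensions of the stable categories of the standard representation-finite self-injective algebras of torsion order one \cite[Theorem 6.1]{Dug}, and of many others. Ivanov and Volkov \cite{IV} finished this computation for all representation-finite self-injective algebras, including the one nonstandard family. Andreu Juan and Saor\'in \cite{AS} then described $S$ and $\Sigma$, as linear functors, for every standard algebraic category with finitely many indecomposables. These results concern the weak property, and they leave out the general nonstandard category. Indeed, nonstandard categories have been known only through particular families \cite{BES1,Ami,BES2,Tak}; see the discussion in \cite{Mur}.

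The goal of this article is to remove both restrictions. Let $k$ be algebraically closed of characteristic $p\geq0$. Call a triangulated $k$-category \emph{finite} if it is Hom-finite, Krull-Schmidt, connected and not semisimple, with finitely many indecomposables. Its AR-quiver is then $\ZZ\Delta/\gen{\rho\tau^{-m}}$, where $\Delta$ is a Dynkin graph with Coxeter number $h$ and $\rho$ is a graph automorphism of order $t$. The suspension acts on it as $\nu\tau^{-h/2}$ for a graph automorphism $\nu$ (see Section 2). We call the type $(\Delta,m,t)$ \emph{odd} if either $\Delta=\bA_n$ and $t=2$, or $\Delta\neq\bA_n$ and $m+t$ is even. Our main result, Theorem 7.1, determines all pairs $(a,b)$ with $\Sigma^a\tau^b\cong1$. It has the following consequence.

\vspace{2mm}
\noindent
{\bf Corollary 7.2.} {\em Let $\T$ be a finite algebraic triangulated category of type $(\Delta,m,t)$. Then $\T$ is weakly $d$-Calabi-Yau if and only if it is $d$-Calabi-Yau, if and only if its dg enhancement is bimodule $d$-Calabi-Yau. This happens exactly when both of the following hold.
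\begin{enumerate}
\item $1+(d-1)h/2=nm$ for an integer $n$ with $\rho^n=\nu^{d-1}$.
\item If the type is odd, and either $p\neq2$ or $\T$ is nonstandard, then $d$ is even in type $\bA$ and odd in types $\bD$ and $\bE$.
\end{enumerate}}

\vspace{2mm}
\noindent
Thus a nonstandard category always has the Calabi-Yau dimension that its AR-quiver gives in characteristic $0$. For standard categories and the weak property, the criterion is a reformulation of what follows from \cite{Dug,IV,AS}. What is new is the general nonstandard case and the equivalence of the three properties. Jasso and Muro \cite{JM} showed that an individual Calabi-Yau structure on a finite category need not lift to the enhancement, and left open whether some structure always lifts. For the categories considered here, one does.

Sections 2 and 3 present the Auslander algebra of $\T$ by deformed mesh relations and express the obstructions to removing the deformation in terms of derivations. In Section 4 we compute these derivations on a weighted projective line, and in Section 5 we realize every obstruction by deforming the equation of the corresponding singularity. It follows in Section 6 that each finite algebraic triangulated category is a category of graded matrix factorizations (Theorem 6.1). We also find exactly which AR-quivers carry nonstandard categories (Theorem 6.2). In particular, every finite triangulated category is standard when $p\neq2,3,5$.

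These results bear on two problems recorded in \cite{Bia}: whether deformed mesh algebras are undeformed in characteristic $0$, and whether they come from simple hypersurface singularities. The first holds, and the second holds once gradings by finite groups are allowed. The closest earlier results are the classification in type $\LL_n$ by Bia\l kowski, Erdmann and Skowro\'nski \cite{BES2}, and Takashima's determination of the rational double points with standard singularity category \cite{Tak}. For the quivers $\ZZ\Delta/\gen{\tau}$, our obstruction spaces match the torsion found by Schedler \cite{Sch}, and our equations are of the kind listed by Artin \cite{Art}.

Finally, Section 8 shows that the remaining hypothesis is necessary. For $p\neq2$ we construct a finite triangulated category, satisfying the octahedral axiom, for which Corollary 7.2 fails. It therefore has no enhancement, a possibility raised in \cite{Mur}. A linear triangulated category without enhancement was constructed by other methods in \cite{RV}, and exotic finite \emph{pre}triangulated categories appear in \cite{CILLSZ,DM}.

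\section{Finite triangulated categories}

All categories and functors are $k$-linear, and paths are composed like maps. A triangulated category is \emph{algebraic} if it has a dg enhancement. The dual of the diagonal bimodule then induces $S$ with its triangle structure, and the enhancement is \emph{bimodule $d$-Calabi-Yau} if this dual is quasi-isomorphic to the $d$-fold shift of the diagonal \cite{Kel,JM}. By an isomorphism of dg functors we always mean an isomorphism in the derived category of bimodules. It induces an isomorphism of triangle functors. We put $\tau=\Sigma^{-1}S$. As in \cite{Dug}, the Calabi-Yau dimension is the least positive $d$ with $S\cong\Sigma^d$. We have excluded semisimple categories, where $S\cong 1$ as a linear functor and $\Sigma$ just permutes the simple objects.

For a finite tree $\Theta$ with at least one edge, give the vertices of $\ZZ\Theta$ a \emph{height} that increases by $1$ along each arrow. An automorphism changes all heights by a constant, which we call its height. The arrows between two consecutive heights form a \emph{column}, which is a copy of $\Theta$. For an arrow $\alpha:s\alpha\to t\alpha$ let $\sigma\alpha$ be the arrow $\tau t\alpha\to s\alpha$. The mesh relation at $x$ is $r_x=\sum_{t\alpha=x}\alpha\,\sigma(\alpha)$.

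Let $\T$ be finite. We use the following results of Xiao and Zhu \cite{XZ} and Amiot \cite[Sections 1--5]{Ami}. The category $\T$ has a Serre functor, and its AR-quiver is $Q=\ZZ\Delta/\gen{F}$, where $\Delta\neq\bA_1$ is a simply laced Dynkin graph and $F=\rho\tau^{-m}$ has height $\ell=2m>0$. Here $\rho$ is a graph automorphism, of order $t$, and $m$ is an integer, except that we write the glide reflections of $\ZZ\bA_{2n}$ in this form with $t=2$ and $m\in\frac12+\ZZ$. The suspension acts as $\nu\tau^{-h/2}$, where $\nu$ is trivial for $\bD_{2n},\bE_7,\bE_8$ and has order $2$ otherwise. Lastly, there is a covering functor $k(\ZZ\Delta)\to\mathrm{ind}\,\T$. Hence the Auslander algebra $\Gamma$ of $\T$, the endomorphism algebra of the sum of the indecomposables, has the same dimension as the mesh algebra $\Lambda=kQ/(r_x)$. We call $\T$ \emph{standard} if $\Gamma\cong\Lambda$. Recall that paths of length greater than $h-2$ vanish in $\Lambda$.

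\begin{therm}[Muro \cite{Mur}]
Two finite algebraic triangulated categories with isomorphic Auslander algebras have Morita equivalent dg enhancements.
\end{therm}

Let $\wh{kQ}$ be the completed path algebra and $J$ its arrow ideal. All ideals of $\wh{kQ}$ are understood to be closed. A path from $\tau x$ to $x$ in $J^2$ has length $2+n\ell$ for some $n\geq0$, which we call its \emph{weight}. By \emph{deformed mesh relations} we mean elements
$$r'_x=r_x+\sum_{n\geq1}r'_{x,n}\qquad(x\in Q_0),$$
where $r'_{x,n}$ is a combination of such paths of weight $n$. The associated graded algebra of $\wh{kQ}/(r')$ is a quotient of $\Lambda$. In particular $J^{h-1}\subseteq(r')$.

\begin{lemma}
\begin{enumerate}
\item Let $F$ be an automorphism of $\ZZ\Theta$ of positive height, and let $(c_\alpha)$ be an $F$-invariant family of nonzero scalars. Some $F$-invariant rescaling of the arrows turns each $\sum_{t\alpha=x}c_\alpha\alpha\,\sigma(\alpha)$ into a multiple of $r_x$.
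\item The Auslander algebra of $\T$ is $\wh{kQ}/(r')$ for some deformed mesh relations, and $\gr\Gamma=\Lambda$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} (1) Working outward from one column, we find a rescaling $\lambda$ that works but may not be invariant. The ratio $\lambda^F/\lambda$ rescales all paths of a mesh by the same factor. It therefore has the form $\mu_{t\alpha}/\mu_{s\alpha}$: define $\mu$ on one column, which is a tree, and propagate. As $\gen{F}$ acts freely, $\mu=\xi^F/\xi$ for some $\xi$. Then $\lambda_\alpha\xi_{s\alpha}/\xi_{t\alpha}$ is invariant and works.

(2) Choose irreducible maps representing the arrows. The AR-triangle ending at $x$ gives a relation $\sum c_\alpha\alpha\,\sigma(\alpha)\in J^3$ with all $c_\alpha\neq0$, and by (1) we may take $c_\alpha=1$. So $\Gamma$ is a quotient of some $\wh{kQ}/(r')$. Now compare dimensions. $\Box$

\section{Derivations of mesh categories}

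Let $\C$ be the mesh category of $\ZZ\Theta$, and let $x\mapsto x(l)$ be an automorphism of $\C$ of positive height. We suppress $(l)$ on morphisms. A \emph{derivation of degree $l$} consists of linear maps $\delta:\C(x,y)\to\C(x,y(l))$ satisfying the Leibniz rule. Derivations modulo inner derivations form the middle cohomology $H^1(\C,l)$ of the complex
$$K:\quad \prod_x\C(x,x(l))\longrightarrow\prod_\alpha\C(s\alpha,t\alpha(l))\longrightarrow\prod_x\C(\tau x,x(l)),$$
where $(d\lambda)_\alpha=\lambda_{t\alpha}\alpha-\alpha\lambda_{s\alpha}$ and $(dv)_x=\sum_{t\alpha=x}(v_\alpha\sigma(\alpha)+\alpha v_{\sigma\alpha})$.

\begin{lemma}
We have $H^2(K)=0$. Restriction to the vertices and arrows of any one column identifies $H^1(\C,l)$ with the cokernel of
\begin{equation}
\bigoplus_x\C(x,x(l))\longrightarrow\bigoplus_\alpha\C(s\alpha,t\alpha(l)).
\end{equation}
\end{lemma}

\noindent
{\it Proof.} A map $\tau x\to x(l)$ is radical. It thus factors through the arrows leaving $\tau x$, and also through those entering $x(l)$. Given $w\in K^2$ and arbitrary values of $v$ on one column, we can therefore solve $dv=w$ column by column in both directions.

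It remains to see that a derivation $v$ vanishing on a column is inner. For a vertex $x$ at the next height we have $\sum v_\alpha\sigma(\alpha)=0$. Since the mesh relations are defining relations, there is $\lambda_x$ with $v_\alpha=\lambda_x\alpha$ for all $\alpha$ ending at $x$. Subtracting $d\lambda$ clears the next column and does not affect earlier ones. Continue in this way, and dually in the other direction. $\Box$\\

Now let $\D$ be the mesh category of $\ZZ\Delta$, and let $F$ be any automorphism of $\D$ inducing the given automorphism of the quiver. By Lemma 2.2(1) we may assume that $F$ permutes the arrows, so that $\D/F=\Lambda$. Write $nF$ for its $n$th power, take $l=nF$, and put $C_n=H^2(K^F)$. Thus $C_n$ consists of the possible terms of weight $n$ in deformed mesh relations, modulo the mesh ideal and the elements $dv$ with $v$ invariant. Since $\gen{F}$ acts freely, $1-F$ is surjective on $K$. The long exact sequence and Lemma 3.1 give
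\begin{equation}
C_n\cong H^1(\D,nF)/(1-F),\qquad dv\mapsto[v-v^F].
\end{equation}

\begin{lemma}
Let $r'$ and $r''$ be deformed mesh relations.
\begin{enumerate}
\item Suppose that they agree in weights less than $n$, and that $r'_n-r''_n$ vanishes in $C_n$. Then $r'$ can be changed to agree with $r''$ in weights up to $n$, without changing the isomorphism class of $\wh{kQ}/(r')$.
\item Suppose that $r'_j=0$ for $0<j<n$, and that $\Gamma=\wh{kQ}/(r')$ has $\gr\Gamma=\Lambda$. Let $\gamma_j\in kQ$ be homogeneous of length $s+j\ell$ for $1\leq j\leq n$. If $\sum\gamma_j\in J^{s+n\ell+1}$ in $\Gamma$, then each $\gamma_j$ vanishes in $\Lambda$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} (1) Write $r'_{x,n}-r''_{x,n}=(dv)_x+\sum ar_yb$. Replace $r'_x$ by $r'_x-\sum ar'_yb$, which does not change the ideal, and then substitute $\alpha-v_\alpha$ for $\alpha$.

(2) If $\gamma_j$ vanishes in $\Lambda$, its image in $\Gamma$ lies in $J^{s+j\ell+n\ell}$, so it can be dropped from the sum. The lowest remaining term then vanishes in $\gr\Gamma$. $\Box$

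\section{Triangle singularities}

To compute $C_n$ we use the description of $\D$ by graded singularities, as in \cite{KST,KLM}. Take $(q_1,q_2,q_3)$ from Table 4.1. Let $\LL$ be the abelian group generated by $x_1,x_2,x_3$ subject to $q_1x_1=q_2x_2=q_3x_3=:c$, and put $\omega=c-x_1-x_2-x_3$. We use the same letter for a variable and its degree. The rings
$$P=k[x_1,x_2,x_3],\qquad B=P/(f_0),\qquad\text{where } f_0=x_1^{q_1}+x_2^{q_2}+x_3^{q_3},$$
are $\LL$-graded. When $q_i$ is even, let $\chi_i:\LL\to\{\pm1\}$ send $x_i$ to $-1$ and the other two generators to $1$.

\begin{table}[ht]
$$\begin{array}{l|c|c|c|c|c}
\Delta&(q_1,q_2,q_3)&\Theta&\text{heights of }x_1,x_2,x_3&L&z\\ \hline
\bA_{h-1}&(2,2,h)&\wt\bD_{h+2}&h,\ h,\ 2&\LL&x_1\\
\bD_N,\ t\leq2&(2,2,N-1)&\wt\bD_{N+1}&N-1,\ N-1,\ 2&\ker\chi_1\chi_2&x_1x_2\\
\bD_4,\ t=3&(2,3,3)&\wt\bE_6&6,\ 4,\ 4&\LL&x_1\\
\bE_6&(2,3,4)&\wt\bE_7&12,\ 8,\ 6&\LL&x_1\\
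\bE_7&(2,3,4)&\wt\bE_7&12,\ 8,\ 6&\ker\chi_1\chi_3&x_1x_3\\
\bE_8&(2,3,5)&\wt\bE_8&30,\ 20,\ 12&\LL&x_1
\end{array}$$
\caption{The singularity attached to each type.}
\end{table}

We need the following facts \cite{GL,KLM}. The ring $B$ is a graded domain. The category $\V=\CM^{\LL}B$ of graded maximal Cohen-Macaulay modules is equivalent to the category of vector bundles on a weighted projective line $\mathbb{X}$, and $\Ext^1_{\mathbb X}(M,N)$ is dual to $\Hom(N,M(\omega))$. The indecomposables of $\V$ form the mesh category of $\ZZ\Theta$, with $\tau=(\omega)$. The modules $B(e)$ form the $\tau$-orbits of the extending vertices of $\Theta$, all of which are leaves. The heights in the table follow from $\hgt\omega=-2$. Since $\Ext^1_B$ embeds in $\Ext^1_{\mathbb X}$, for indecomposable $M$ and $N$ we have
\begin{equation}
\Ext^1_B(M,N)=0\quad\text{if }\hgt N\geq\hgt M.
\end{equation}

Let $R=\bigoplus_{e\in L}B_e$. Then $R=A\oplus Az$. Here $A=k[x_2,x_3]$ if $z=x_1$, and $A=k[x_j^2,x_{5-j}]$ if $z=x_1x_j$. In the second case, the products of two homogeneous elements with degrees outside $L$ generate an ideal of finite codimension in $R$. So the $\LL/L$-grading of $B$ is strong away from the origin. Cohen-Macaulay modules in dimension two are determined away from the origin, and hence restricting degrees is an equivalence $\CM^\LL B\simeq\CM^LR$. We put $\D=\stCM^LR$. It is the quotient of $\V$ by the objects $B(e)$ with $e\in L$.

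The next lemma is the usual calculation for a double cover (cf. \cite[Chapter 12]{Yos}).

\begin{lemma}
Let $A$ be a graded polynomial or power series ring, and let $R=A[z]/(z^2+bz+a)$ with homogeneous equation. Let $\theta$ be the $A$-algebra involution $z\mapsto-z-b$. Then $\Sigma\cong\theta^*(z)$ as dg functors on the graded stable category of $R$. If $\theta$ multiplies each homogeneous element $u$ by $\chi(\deg u)$, for a character $\chi$, then $\theta^*\cong1$ as dg functors.
\end{lemma}

\noindent
{\it Proof.} For every graded $R$-module there is a natural exact sequence
$$0\to\theta^*M(-z)\to R\otimes_AM\to M\to0,$$
whose first map is $y\mapsto z\otimes y-1\otimes zy$. Apply it to bounded complexes. The middle term is perfect, and the stable category is the quotient of the bounded derived category by the perfect complexes \cite{Buc}. For the last claim, multiplication by $\chi(e)$ on $M_e$ is a natural isomorphism $M\to\theta^*M$. $\Box$

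\begin{lemma}
The indecomposables of $\D$ form the mesh category of $\ZZ\Delta$, on which $(z)$ acts as $\nu\tau^{-h/2}$. The action of $L$ on $\ZZ\Delta$ is faithful, except in type $\bA$, where its kernel is $\{0,x_1-x_2\}$. Up to conjugacy, $F$ is induced by an element $F\in L$. In type $\bA$ we choose this element with $\chi_2(F)=1$. Then the type is odd if and only if $\chi_1(F)=-1$.
\end{lemma}

\noindent
{\it Proof.} Passing from $\V$ to $\D$ deletes $|L/\gen{\omega}|$ extending vertices of $\Theta$. In the six rows these numbers are $4,2,3,2,1,1$. The remaining graph is $\Delta$. Only the second row needs comment. There Lemma 4.1, applied to $B$ with $z=x_1$ and with $z=x_2$, shows that $(x_1-x_2)$ fixes all nonfree indecomposables. So the orbits of $B$ and $B(x_1-x_2)$ are attached to the same vertex. The assertion on $(z)$ also follows from Lemma 4.1, with $\chi=\chi_1$.

In the first four rows, a nontrivial graph automorphism is induced modulo $\gen{\tau}$ by $x_1$, $x_1-x_2$, $x_2-x_3$ and $x_1$ respectively. Comparing its order with $|L/\gen{\omega}|$ gives the statements on the kernel and on $F$.

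In type $\bA$ we have $F=ix_3+jx_1$, where $x_3$ acts as $\tau^{-1}$, and $t=2$ exactly when $j$ is odd. In the other types $\chi_1(\omega)=-1$, while $\chi_1$ is $-1$ on the elements $x_1-x_2$ and $x_1-2x_3$ of order $2$ in rows two and four, and is $1$ on elements of order $3$. Thus $\chi_1(F)=(-1)^{m+t-1}$. $\Box$\\

We now construct derivations. Identify the quotient of $\LL$ by the two generators other than $x_i$ with $\ZZ/q_i$. Regard a function $a:\ZZ/q_i\to k$ as a function on $\LL$, and let $|a|$ be the sum of its $q_i$ values. For a monomial $u:P(e)\to P(e+\deg u)$ in which $x_i$ has exponent $s$, put
$$\partial_{i,a}(u)=\big(a(e)+a(e+x_i)+\dots+a(e+(s-1)x_i)\big)\,u/x_i.$$
This is a derivation of degree $-x_i$ on the category of graded free $P$-modules. On each object it sends $f_0$ to $|a|x_i^{q_i-1}$. When $|a|=0$, it thus descends to the category $\B$ of graded free $B$-modules.

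\begin{propos}
Let $l\in L$ have positive height. Restriction is an isomorphism $H^1(\V,l)\cong H^1(\B,l)$. The space $H^1(\D,l)$ is spanned by the images of the classes $w\partial_{i,b}$, where $|b|=0$ and $w$ is a monomial of degree $l+x_i$ not involving $x_i$.
\end{propos}

\noindent
{\it Proof.} Let $\delta$ be a derivation of $\B$, and let $\epsilon^2=0$. The functor $1+\epsilon\delta$ takes a complete resolution of an indecomposable $M$ to one of a first order deformation of $M$. This deformation is trivial by (4.1), and a choice of trivializations extends $\delta$ to $\V$. Conversely, let $\delta$ be a derivation of $\V$ vanishing on $\B$, and let $\pi$ be a free cover of $M$. Then $\delta(\pi)$ kills $\ker\pi$, so $\delta(\pi)=\lambda_M\pi$, and $\delta$ is the inner derivation given by $\lambda$. This proves the first claim.

Let $W\subseteq H^1(\V,l)$ be the span of the classes $w\partial_{i,b}$. We first show that
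\begin{equation}
\dim H^1(\V,l)/W\leq\dim B_{l-\omega}.
\end{equation}
For a derivation $\delta$ of $\B$, let $u_i(e)\in B_{l+x_i}$ be its value on $x_i:B(e)\to B(e+x_i)$. Commutativity gives
\begin{equation}
x_ju_i(e)+x_iu_j(e+x_i)=x_iu_j(e)+x_ju_i(e+x_j).
\end{equation}
Put $U_i=\sum_{s=0}^{q_i-1}u_i(sx_i)$. The vectors $U=(U_i)$ and $x=(x_i)$ are both orthogonal to $y=(x_i^{q_i-1})$, because $f_0=0$ in $B$. Any two of the $x_i$ form a regular sequence, so $U\times x=s(\delta)y$ with $s(\delta)\in B_{l-\omega}$.

Suppose that $s(\delta)=0$. Then $U=\lambda x$ with $\lambda\in B_l$. By (4.3), the residue of $u_i(e)$ modulo $x_i$ depends only on the class of $e$ in $\ZZ/q_i$. The space $(B/x_iB)_{l+x_i}$ is zero or is spanned by one monomial $w_i$. In the latter case the residue is $b_i(e)w_i$, and $|b_i|=0$ since $x_i$ divides $U_i$. Subtracting the derivations $w_i\partial_{i,b_i}$ does not change $U$, and afterwards $u_i(e)=x_i\lambda_i(e)$ with $\lambda_i(e)\in B_l$. By (4.3), the $\lambda_i(e)$ are the increments of a function $\ZZ^3\to B_l$. Its increment along a relation $q_ix_i-q_jx_j$ does not depend on the starting point, and equals $U_i/x_i-U_j/x_j=0$. So the function descends to $\LL$, and the derivation is inner. This proves (4.2).

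Next we define a trace. By Lemma 2.2(1), choose arrows of $\V$ that satisfy the mesh relations and are invariant under $(\omega)$. Consider the column containing the arrow $\alpha_0$ that ends at $B(-\omega)$. After inverting the nonzero homogeneous elements of $B$ all modules become free, and we may set
$$\tr\delta=\sum_{\alpha\text{ in the column}}\tr\big(\delta(\alpha)\sigma(\alpha)\big).$$
This vanishes if $\delta(\alpha)=\lambda_{t\alpha}\alpha-\alpha\lambda_{s\alpha}$ over the localization. Indeed, the first terms cancel by the mesh relations at the vertices $t\alpha$. The second terms cancel by those at the vertices $s\alpha$, since the trace is cyclic and $\alpha(\omega)=\sigma^2\alpha$. Over the localization $w\partial_{i,b}$ is inner on $\B$: take $\lambda_e=\beta(e)w/x_i$, where $\beta$ is a function on $\ZZ/q_i$ with increments $b$. Its extension to $\V$ is then inner over the localization by the argument of the first paragraph. Thus $\tr W=0$.

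Any $u\in B_{l-\omega}$ is a radical map $B\to B(l-\omega)$, so $u=u'\sigma(\alpha_0)$ for some $u'$. Lemma 3.1 gives a derivation $\delta_u$ with value $u'$ on $\alpha_0$ and $0$ on the rest of the column, and $\tr\delta_u=u$. By (4.2), these classes and $W$ together span $H^1(\V,l)$. Finally, derivations preserve the ideal generated by the objects $B(e)$ with $e\in L$. By Lemma 3.1, the resulting map $H^1(\V,l)\to H^1(\D,l)$ is onto and kills each $\delta_u$. $\Box$

\section{Lifting matrix factorizations}

The ring $\wh P=k[[x_1,x_2,x_3]]$ is graded by the finite group $\LL/\gen{F}$. Consider a polynomial
$$f=f_0+\sum_{n\geq1}g_n,\qquad g_n\in P_{c+nF},$$
and put $B_f=\wh P/(f)$. A matrix between $\LL$-graded free modules that is homogeneous modulo $F$ is a sum of components that raise degrees by $nF$. We call $n$ the \emph{weight} of such a component.

Choose representatives of the indecomposables of $\V$, closed under $(F)$. Write each as the cokernel of a graded matrix factorization $d$ of $f_0$ \cite{Eis}, using $(f_0,1)$ for free modules. Choose $F$-invariant arrows satisfying the mesh relations. All choices of lifts below are also made $F$-invariantly.

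\begin{lemma}
Each $d$ lifts to a matrix factorization $d+\sum_{n\geq1}d_n$ of $f$, with $d_n$ of weight $n$. Each morphism between indecomposables lifts, by adding terms of positive weight, to a morphism between any given lifts. In particular, the lifts are unique up to isomorphism.
\end{lemma}

\noindent
{\it Proof.} We must solve $dd_n+d_nd=g_n-\sum_{0<j<n}d_jd_{n-j}$. The right side is a cycle, and its class lies in $\Ext^2_B(M,M(nF))$. This group vanishes by (4.1), since $M(-x_1)$ is a syzygy of $M$. If there is a nonzero morphism $M\to N$, then $\hgt N\geq\hgt M$. The successive obstructions to lifting it lie in the groups $\Ext^1_B(M,N(nF))$, which also vanish. A lift of the identity is invertible by completeness. $\Box$\\

Let $\wt M$ be the cokernel of the lift, where we lift $(f_0,1)$ to $(f,1)$. Thus $\wt{M(F)}=\wt M$. Let $\wt\Gamma_f$ be the endomorphism algebra of the sum of the $\wt M$ over the $F$-orbits. Filter all modules by height. The matrices of $d$ are injective, so $\gr\wt M=M$. Taking leading terms embeds $\gr\Hom(\wt M,\wt N)$ in $\bigoplus_n\Hom(M,N(nF))$, and Lemma 5.1 shows that this embedding is onto. Hence $\gr\wt\Gamma_f$ is the mesh algebra of $\ZZ\Theta/\gen{F}$.

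It follows that $\wt\Gamma_f$ is presented by lifts $\wt\alpha$ of the arrows and by deformed mesh relations. These are found by expressing the leading term of $\sum\wt\alpha\,\wt{\sigma\alpha}$ through paths, subtracting, and repeating. Factoring out the vertices $B(e)$ with $e\in L$ leaves an algebra
$$\Gamma_f=\wh{kQ}/(r^f).$$
On the level of matrices, each step of this construction solves a linear system whose coefficients do not depend on $f$. Fix a linear choice of solutions for each system. Then every term of weight $n$ is a fixed linear function of $g_n$ and of products of terms whose smaller positive weights add up to $n$. In particular,
\begin{equation}
r^f_n=\kappa_n(g_n)+\phi_n(g_1,\dots,g_{n-1}),
\end{equation}
where $\kappa_n$ is linear and $\phi_n(0)=0$. We also write $\kappa_n(g)$ for its class in $C_n$.

\begin{propos}
Let $u\in P_{nF+x_i}$ and $a:\ZZ/q_i\to k$, and let $a^F$ be the translate of $a$ by $F$. Under (3.2), $\kappa_n(|a|ux_i^{q_i-1})$ corresponds to the class of $u\partial_{i,a-a^F}$. Consequently:
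\begin{enumerate}
\item $C_n$ is spanned by the $\kappa_n(wx_i^{q_i-1})$, with $w$ a monomial not involving $x_i$;
\item $\kappa_n(g)=0$ if $x_j^{q_j-1}$ divides $g$ for some $j$ with $p\nmid q_j$.
\end{enumerate}
\end{propos}

\noindent
{\it Proof.} Put $g=|a|ux_i^{q_i-1}$, $\partial=u\partial_{i,a}$ and $f=f_0+g$. Discarding weights above $n$ amounts to working with $\LL$-graded matrix factorizations of $f_0+\epsilon g$, where $\epsilon^2=0$ and $\deg\epsilon=-nF$. The functor $1+\epsilon\partial$ takes factorizations of $f_0$ to such factorizations. Identify the resulting cokernels with the $\wt M$ by Lemma 5.1, using the identity for free modules. We obtain a functor $s$ with $s(M)=\wt M$ that lifts all morphisms of $\V$.

Write $\wt\alpha=s(\alpha)+\epsilon v_\alpha$. The $s(\alpha)$ satisfy the mesh relations, so $\kappa_n(g)=-dv$. The $\wt\alpha$ are $F$-invariant, so $\epsilon(v^F-v)=s-s^F$. Thus $v^F-v$ is a derivation that restricts to $\partial-\partial^F$ on $\B$. By Proposition 4.3 this proves the first claim.

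If $w$ does not involve $x_i$ and has degree $nF+x_i$, then $F$ generates $\ZZ/q_i$. So every $b$ with $|b|=0$ has the form $a-a^F$, and (1) follows from Proposition 4.3. For (2), take the constant function $a=1/q_j$. $\Box$\\

Suppose now that $f=x_1^2+bx_1+a$ with $a,b\in k[x_2,x_3]$, and let $\theta(x_1)=-x_1-b$. Let $R_f$ be the part of $B_f$ with degrees in $L/\gen{F}$. As before $R_f=\wh A\oplus\wh Az$. When $z=x_1x_j$, its equation is $z^2+bx_jz+ax_j^2$. In every case $\theta$ restricts to the involution of Lemma 4.1. We put
$$\T_f=\stCM^{L/\gen{F}}R_f.$$

\begin{propos}
The category $\T_f$ is finite and algebraic, with AR-quiver $Q$ and Auslander algebra $\Gamma_f$. There are isomorphisms of dg functors $\Sigma\cong\theta^*(z)$ and $\tau\cong(\omega)$.
\end{propos}

\noindent
{\it Proof.} The AR-sequences of vector bundles give projective resolutions of length two for all graded simple modules over $\gr\wt\Gamma_f$. These lift to the complete noetherian algebra $\wt\Gamma_f$, which thus has global dimension at most two. Let $G=\bigoplus\wt M$, and let $Y$ be a graded Cohen-Macaulay $B_f$-module. Since $B_f$ is Gorenstein, $Y$ is the kernel of a map between graded free modules. So $\Hom(G,Y)$ is a second syzygy, and hence projective. As $G$ is a generator, $Y\in\mathrm{add}\,G$. Restricting degrees from $B_f$ to $R_f$ is an equivalence, for the reason given in Section 4. Therefore the Auslander algebra of $\T_f$ is $\Gamma_f$.

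The formula for $\Sigma$ is Lemma 4.1. For $\tau$ we use Buchweitz's proof of Auslander's duality, as presented in \cite{DyM}, and keep track of degrees. Write $R_f$ as a quotient of $P'=k[[y_1,y_2,y_3]]$ by an equation of degree $c'$. In each row of Table 4.1 we have $c'-y_1-y_2-y_3=\omega$. For matrix factorizations $X,Y$, let $H(X,Y)$ be the complex of graded free $P'$-modules whose part of internal degree $0$ is the morphism complex. The supertrace identifies $H(Y,X)$ with $\Hom_{P'}(H(X,Y),P')$. These complexes have cohomology of finite length in each degree, because $\T_f$ is Hom-finite. Tensoring with the \v Cech complex therefore gives quasi-isomorphisms of dg bimodules
$$H(Y,X)\simeq H(Y,X)\otimes_{P'}H^3_{\mathfrak m}(P')[-3]\simeq\Hom_k(H(X,Y),k)(y_1+y_2+y_3)[-3].$$
The second is Matlis duality. Hence $S\cong\Sigma^3(-y_1-y_2-y_3)\cong\Sigma(\omega)$, since $\Sigma^2=(c')$. This also identifies the translation of the AR-quiver with that of $Q$. $\Box$

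\section{Standard and nonstandard categories}

In Table 6.1, $\varrho$ denotes the graph automorphism of order $2$. The last column gives the action of $l=\deg g-c$ on $\ZZ\Delta$. It is determined by $\hgt l$ and $\chi_1(l)$, as in the proof of Lemma 4.2.

\begin{table}[ht]
$$\begin{array}{c|l|l|l}
p&\Delta&\text{monomials }g&\text{automorphisms }l\\ \hline
2&\bA_{h-1}&x_1x_3^j\quad(h/2<j\leq h-2)&\varrho\tau^{h/2-j}\\
2&\bD_N\ (t\leq2)&x_1x_2x_3^j\quad(1\leq j\leq N-3)&\varrho^{j+1}\tau^{-j}\\
2&\bE_6&x_1x_2x_3,\ x_2x_3^3,\ x_1x_2x_3^2&\tau^{-1},\ \varrho\tau^{-1},\ \varrho\tau^{-4}\\
2&\bE_7&x_1x_2x_3,\ x_1x_3^3,\ x_1x_2x_3^3&\tau^{-1},\ \tau^{-3},\ \tau^{-7}\\
2&\bE_8&x_1x_2x_3,\ x_1x_3^3,\ x_1x_2x_3^2,\ x_1x_2x_3^3&\tau^{-1},\ \tau^{-3},\ \tau^{-7},\ \tau^{-13}\\
3&\bE_6,\ \bE_7&x_2^2x_3^2&\tau^{-2}\\
3&\bE_8&x_2^2x_3^2,\ x_2^2x_3^3&\tau^{-2},\ \tau^{-8}\\
5&\bE_8&x_2x_3^4&\tau^{-4}
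\end{array}$$
\caption{The deformations of $f_0$.}
\end{table}

\begin{therm}
For any deformed mesh relations $r'$ on $Q$, we have $\wh{kQ}/(r')\cong\Gamma_f$ for some $f=f_0+\sum g_n$ with the following properties. Each $g_n$ is a combination of monomials of degree $c+nF$ listed for $p$ and $\Delta$ in Table 6.1. The first nonzero $g_n$, if there is one, has $\kappa_n(g_n)\neq0$ in $C_n$.

Hence every finite triangulated category is $k$-linearly equivalent to such a $\T_f$. If it is algebraic, then its dg enhancement is Morita equivalent to that of $\T_f$.
\end{therm}

\noindent
{\it Proof.} We first check that the listed monomials of degree $c+nF$ span $C_n$ under $\kappa_n$. We have $C_n=0$ if $n\ell>h-4$. By Proposition 5.2, it thus suffices to consider monomials $g=wx_i^{q_i-1}$ with $p\mid q_i$ and
$$0<\hgt w-\hgt x_i\leq h-4,$$
whose degree lies in $c+\ZZ F$, and which are divisible by no $x_j^{q_j-1}$ with $p\nmid q_j$.

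In the first two rows of Table 4.1, $i=3$ would force $\hgt w\geq h$, which is too large. In type $\bA$, the exponent of $x_2$ in $g$ is even, since $\chi_2(F)=1$. In type $\bD$, the exponents of $x_1$ and $x_2$ have equal parity. The inequality now leaves exactly the listed monomials. In the third row it leaves only $x_1x_2x_3$, for which $l=\tau^{-1}\notin\gen{F}$. In types $\bE_6,\bE_7,\bE_8$ it says that $\hgt g$ lies in $(24,32]$, $(24,38]$, $(60,86]$ respectively. This leaves the listed monomials and one more, namely $x_1x_3^3$ for $\bE_6$ and $p=2$.

To discard this monomial, take $|a|=|a'|=1$. Then $\delta=x_3^3\partial_{1,a}-x_1\partial_{3,a'}$ kills $f_0$, and so defines a class in $H^1(\D,l)$. As $p=2$, the shift by $x_1\in L$ fixes all the spanning classes of Proposition 4.3, and hence fixes the class of $\delta$. But it changes $\delta$ by $x_3^3\partial_{1,1}$, where $1$ is the constant function. So this last class is zero, and $\kappa_n(x_1x_3^3)=0$.

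Now suppose that $g_1,\dots,g_{n-1}$ have been chosen and that $r'$ agrees with $r^f$ in weights below $n$. By (5.1) we can choose $g_n$ so that $r'_n-r^f_n$ vanishes in $C_n$. We take $g_n=0$ whenever possible, and apply Lemma 3.2(1). After finitely many steps the relations agree modulo $J^{h-1}$, and then they generate the same ideal. The last assertions follow from Lemma 2.2, Proposition 5.3 and Theorem 2.1. $\Box$

\begin{therm}
There is a nonstandard finite triangulated category with AR-quiver $\ZZ\Delta/\gen{F}$ if and only if $\gen{F}$ contains an automorphism listed for $p$ and $\Delta$ in Table 6.1. In that case there is an algebraic one.
\end{therm}

\noindent
{\it Proof.} If there is no such automorphism, then $f=f_0$ in Theorem 6.1. Conversely, let $l=nF$ be listed, with monomial $g$.

We claim that $H^1(\D,l)\neq0$. Identify the mesh category with $\mathrm{ind}\,D^b(k\Delta)$ \cite{Hap}, so that a column consists of the projective modules $P_x$. The $P_x(l)$ are modules, since $\hgt l\leq h-4$. By the projective resolutions of the simple modules $E_x$, the dimension of the target of (3.1) minus that of its source is $-\sum_x\langle E_x,P_x(l)\rangle$, where $\langle\ ,\ \rangle$ is the Euler form. By Serre duality this is the trace of $\tau\circ(-l)$ on the Grothendieck group. There $\tau$ is a Coxeter transformation, with eigenvalues $e^{2\pi\sqrt{-1}\,j/h}$ for the exponents $j$ of $\Delta$, and $\Sigma=-1$. In type $\bD_N$, the characteristic polynomial of $\tau$ is $(X^{N-1}+1)(X+1)$, and $\varrho$ acts as $1$ and $-1$ on the corresponding summands. The trace is therefore $3$ for the entry $\varrho\tau^{-1}$ of $\bE_6$, and $p-1$ for all other entries. This proves the claim.

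An index $i$ contributes to Proposition 4.3 only if the exponent of $x_i$ in $g$ is $-1$ modulo $q_i$. For each entry of the table, all such $q_i$ are powers of $p$. So $F$ acts unipotently on $H^1(\D,l)$, and $C_n\neq0$ by (3.2). Also $p\nmid n$, since $nF=-1$ in $\ZZ/q_i$. The monomial $g$ is the only listed one of its degree, so $\kappa_n(g)\neq0$.

Let $f=f_0+g$, and suppose that $\Gamma_f\cong\Lambda$. After composing with a graded automorphism and an inner automorphism, we may assume that the isomorphism fixes the vertices and induces the identity on $\gr\Gamma_f=\Lambda$. The covering $\ZZ\Delta\to Q$ gives a $\ZZ$-grading of $kQ$ in which $\deg r^f_{x,n}=\deg r_x+n$. Transport the Euler derivation of $\Lambda$ for this grading to $\Gamma_f$. It takes the form $\alpha\mapsto\deg(\alpha)\alpha+\sum_{j\geq1}v_j(\alpha)$, with $v_j(\alpha)$ of length $1+j\ell$. Apply it to $r^f_x$ and subtract $\deg(r_x)r^f_x$. We get
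$$nr^f_{x,n}+\sum_{j=1}^n(dv_j)_x\in J^{n\ell+3}\quad\text{in }\Gamma_f.$$
By Lemma 3.2(2), $n\kappa_n(g)=0$ in $C_n$, a contradiction. So $\T_f$ is nonstandard. $\Box$\\

\noindent
{\bf Remark.} Theorem 6.2 gives nonstandard categories on $\ZZ\bE_6/\gen{\varrho\tau^{-1}}$ for $p=2,3$. The triviality theorem of \cite{Bia} for this quiver concerns a narrower class of deformations, which are subject to an extra admissibility condition.

\section{Calabi-Yau dimensions and periods}

\begin{therm}
Let $\T$ be a finite algebraic triangulated category with AR-quiver $\ZZ\Delta/\gen{F}$, and let $a,b\in\ZZ$. An isomorphism $\Sigma^a\tau^b\cong1$ of linear functors exists if and only if one of triangle functors does, if and only if one of dg functors does. This happens exactly when both of the following hold.
\begin{enumerate}
\item $\nu^a\tau^{b-ah/2}\in\gen{F}$ as automorphisms of $\ZZ\Delta$.
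\item If the type is odd, and either $p\neq2$ or $\T$ is nonstandard, then $a+b$ is even in type $\bA$, and $a$ is even in types $\bD$ and $\bE$.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} By Theorem 6.1 we may take $\T=\T_f$, with $f=f_0$ if $\T$ is standard. The functor $\theta^*$ is an involution commuting with degree shifts, and Proposition 5.3 gives
$$\Sigma^a\tau^b\cong(\theta^*)^a\,(az+b\omega)$$
as dg functors. On matrix factorizations, $\theta^*$ applies $\theta$ to all entries. It fixes the isomorphism class of each $\wt M$, by the uniqueness of lifts. So (1) is necessary, by Lemma 4.2. Assume that it holds.

In types $\bD$ and $\bE$, we then have $az+b\omega\in\ZZ F$, and so $\Sigma^a\tau^b\cong(\theta^*)^a$. In type $\bA$, we have $az+b\omega\equiv e(x_1-x_2)$ modulo $F$, and applying $\chi_2$ shows that $e\equiv b$ modulo $2$. Here $f-x_2^2$ does not involve $x_2$, and $\chi_2(F)=1$. Lemma 4.1 for the variable $x_2$ thus gives $\Sigma\cong(x_2)$. Hence $(x_1-x_2)\cong\theta^*$ and $\Sigma^a\tau^b\cong(\theta^*)^{a+b}$. All these isomorphisms are of dg functors.

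If the type is not odd, then $\chi_1(F)=1$. So $f$ is even in $x_1$, the involution $\theta$ is given by $\chi_1$, and $\theta^*\cong1$ as dg functors. If $p=2$ and $f=f_0$, then $\theta=1$. It remains to show that in the other cases $\theta^*\not\cong1$ even as linear functors.

First let the type be odd and $p\neq2$. The listed monomials do not involve $x_1$. So $\theta(x_1)=-x_1$, and only even weights occur in $f$ and in our lifts. On matrices of even weight, $\theta$ is conjugation by the diagonal matrices recording $\chi_1$ of the degrees of the generators. These give isomorphisms $\chi_M:\theta^*\wt M\to\wt M$, indexed by the vertices of $\ZZ\Delta$, that commute with all $\wt\alpha$ and satisfy $\chi_{M(F)}=-\chi_M$. Suppose that $\eta:\theta^*\to1$ is an isomorphism, and let $c_M\in k^\times$ be the residue of $\eta_{\wt M}\chi_M^{-1}$. Naturality along the irreducible maps $\wt\alpha$ makes $c_M$ constant on $\ZZ\Delta$. But $c_{M(F)}=-c_M$, a contradiction.

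Now let the type be odd, $p=2$ and $f\neq f_0$. The monomial $x_2x_3^3$ of type $\bE_6$ occurs only for $F=\varrho\tau^{-1}$, which is not of odd type. So the first nonzero $g_n$ has the form $x_1u$ with $u\in k[x_2,x_3]$, and $\theta=1+u\,\partial/\partial x_1$ up to terms of weight above $n$. By Proposition 5.2, the class of $u\,\partial/\partial x_1=u\partial_{1,1}$ corresponds to $\kappa_n(g_n)\neq0$. In particular it is nonzero in $H^1(\D,nF)$.

Identify $\theta^*\wt M$ with $\wt M$ by a lift of the identity having no terms of weights $1,\dots,n-1$. Then $\theta^*$ becomes an automorphism of $\Gamma_f$ with
$$\theta^*(\alpha)\equiv\alpha+\delta(\alpha)\pmod{J^{n\ell+2}},$$
where $\delta$ is induced by an extension of $u\partial_{1,1}$ to $\V$. Suppose that $\theta^*(\alpha)\eta_{s\alpha}=\eta_{t\alpha}\alpha$ for automorphisms $\eta_x$ of the indecomposables. Their residues agree, so after scaling $\eta=1+\sum_{j\geq1}\eta_j$ with $\eta_j$ of length $j\ell$. Then $\sum_{j\leq n}(d\eta_j)_\alpha-\delta(\alpha)\in J^{n\ell+2}$. Lemma 3.2(2) gives $\delta=d\eta_n$, so $\delta$ is inner. This is again a contradiction. $\Box$\\

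Taking $(a,b)=(d-1,-1)$ gives the result announced in the introduction.

\begin{coro}
Let $\T$ be a finite algebraic triangulated category of type $(\Delta,m,t)$. Then $\T$ is weakly $d$-Calabi-Yau if and only if it is $d$-Calabi-Yau, if and only if its dg enhancement is bimodule $d$-Calabi-Yau. This happens exactly when both of the following hold.
\begin{enumerate}
\item $1+(d-1)h/2=nm$ for an integer $n$ with $\rho^n=\nu^{d-1}$.
\item If the type is odd, and either $p\neq2$ or $\T$ is nonstandard, then $d$ is even in type $\bA$ and odd in types $\bD$ and $\bE$. $\Box$
\end{enumerate}
\end{coro}

Taking $b=0$ gives the period.

\begin{coro}
Let $a_0$ be the order of $\Sigma$ as a permutation of the indecomposables of such a category. The functor $\Sigma$ has order $2a_0$ if $a_0$ is odd, the type is odd, and either $p\neq2$ or $\T$ is nonstandard. Otherwise it has order $a_0$. $\Box$
\end{coro}

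\noindent
{\bf Examples.} (1) For $t=1$ and standard $\T$, Corollary 7.2 gives the congruences of \cite[Theorem 6.1]{Dug}. For the nonstandard self-injective algebras we have $\Delta=\bD_{3n}$ and $m=2n-1$, and we recover the value $4n-3$ of \cite{IV}. The weak dimensions computed in these papers are thus also the dimensions in the triangulated sense.

(2) Let $p=2$ and $Q=\ZZ\bE_7/\gen{\tau^{-7}}$. Condition (1) says that $d\equiv4\pmod 7$. The standard algebraic category has Calabi-Yau dimension $4$. The nonstandard ones, which exist by Theorem 6.2, have dimension $11$.

\section{A non-algebraic example}

In this section $p\neq2$. Let $\Gamma$ be the algebra with vertices $0,1$, arrows $\varepsilon:0\to0$, $\beta:0\to1$, $\gamma:1\to0$, and relations
$$\varepsilon^2=\gamma\beta,\qquad\beta\gamma=0.$$
This is the mesh algebra of type $(\bA_4,\frac12,2)$, also known as $P(\LL_2)$. It is symmetric, with a form $\lambda$ that is $1$ on $\varepsilon^3$ and $\beta\varepsilon\gamma$ and is $0$ on shorter paths. We have $e_0\Gamma e_0=k[\varepsilon]/(\varepsilon^4)$, and $\zeta=\varepsilon^2$ is central with $\zeta^2=0$. The algebra is representation-finite, being the standard self-injective algebra of type $(\bD_6,1/3,1)$ in the notation of \cite{Asa}. Hence every finite-dimensional module can be graded compatibly with path length \cite{GG}. We work with finite-dimensional right modules.

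Let $\Sigma_0$ be the twist by the automorphism $\varepsilon\mapsto-\varepsilon$. The bimodule resolution of \cite{BES1} (see also \cite[Section 9]{Dug}) gives an exact sequence of exact functors
\begin{equation}
0\to1\to X^0\to X^1\to X^2\to\Sigma_0\to0
\end{equation}
on $\mathrm{mod}\,\Gamma$, where the $X^i$ take projective values. Let $\partial$ be the derivation multiplying each path by its length. The automorphism $\varphi=1+\zeta\partial$ fixes $\beta$ and $\gamma$ and sends $\varepsilon$ to $\varepsilon+\varepsilon^3$. Write $M_\varphi$ for the twist of $M$, and put $\Sigma M=\Sigma_0(M_{\varphi^{-1}})$.

\begin{therm}
The category $\mathrm{proj}\,\Gamma$ has a triangulated structure with suspension $\Sigma$. If $p=0$, then $\Sigma$ has infinite order and the category is not weakly $d$-Calabi-Yau for any $d>0$. If $p>2$, its weak Calabi-Yau dimension is $2p$.
\end{therm}

An algebraic category with this AR-quiver has dimension $2$, by Corollary 7.2. To prove the theorem we show that $\varphi$, though outer, acts trivially on short exact sequences in a suitable stable sense.

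\begin{lemma}
Let $y$ be an endomorphism of a projective module $P$ with $y^3=0$, and let $\tr y\in\Gamma/[\Gamma,\Gamma]$ be its trace. Then $\lambda(\zeta\tr y)=0$.
\end{lemma}

\noindent
{\it Proof.} The space $\Gamma/[\Gamma,\Gamma]$ has basis $e_0,e_1,\varepsilon,\varepsilon^3$. The coefficients of $e_0$ and $e_1$ in $\tr y$ vanish, because $y$ is nilpotent. The number $c=\lambda(\zeta\tr y)$ is the coefficient of $\varepsilon$. Let $W$ be the free $k[x]/(x^{10})$-module with basis $u_1,\dots,u_4$ at vertex $0$ and $v_1,v_2,v_3$ at vertex $1$. Put
$$\begin{array}{lll}
\varepsilon u_1=u_3,&\beta u_1=xv_2,&\gamma v_1=u_2,\\
\varepsilon u_2=-2x^4u_1+x^3u_2+2xu_3-u_4,\quad&\beta u_2=0,&\gamma v_2=xu_4,\\
\varepsilon u_3=x^2u_4,&\beta u_3=x^8v_1+x^4v_2-2v_3,\quad&\gamma v_3=x^9u_1,\\
\varepsilon u_4=-2x^7u_1+x^6u_2+x^3u_4,&\beta u_4=2x^9v_1.&
\end{array}$$
Then $\beta\gamma=0$, and both $\varepsilon^2$ and $\gamma\beta$ send $u_1,\dots,u_4$ to
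$$x^2u_4,\qquad0,\qquad-2x^9u_1+x^8u_2+x^5u_4,\qquad2x^9u_2.$$
So $W$ is a left $\Gamma$-module. On it $\varepsilon$ has trace $2x^3$, and the trace of $\varepsilon^3$ is divisible by $x^9$. The trace of $y$ on the free $k[x]/(x^{10})$-module $P\otimes_\Gamma W$ is therefore $2cx^3$ modulo $x^4$.

Lift this endomorphism to a matrix over $k[[x]]$. Its cube is divisible by $x^{10}$, so its eigenvalues have valuation at least $10/3$. Its trace is thus divisible by $x^4$, and $c=0$. $\Box$\\

Short exact sequences of $\Gamma$-modules form a Frobenius category, whose projective objects are the split sequences of projective modules.

\begin{lemma}
On any short exact sequence $E=(M'\to M\to M'')$, multiplication by $\zeta$ factors through a projective object. In particular, $\zeta$ is stably zero on every module.
\end{lemma}

\noindent
{\it Proof.} Write $M=P/N_2$ and $M'=N_1/N_2$ with $P$ projective. Choose maps of projectives $\pi:P_1\to P$ with image $N_1$ and $j:P\to I$ with kernel $N_2$. Consider the subspaces
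$$V_0=\{s: sN_1=0\},\qquad V_1=\pi\,\Hom(I,P_1)\,j,\qquad V_2=\{s: sP\subseteq N_2\}$$
of $\End(P)$. The pairing $\lambda(\tr sy)$ on maps between projective modules is nondegenerate. So $y$ is orthogonal to $V_1$ exactly when $jy\pi=0$, that is, when $yN_1\subseteq N_2$. Likewise, it is orthogonal to $V_0$ exactly when $yP\subseteq N_1$, and to $V_2$ exactly when $yN_2=0$. Any $y$ orthogonal to all three has $y^3=0$. By Lemma 8.2, $\zeta\in V_0+V_1+V_2$. On $E$, the elements of $V_0$ induce maps factoring through $(0\to P\to P)$, those of $V_1$ induce maps factoring through $(P_1\to P_1\to0)$, and those of $V_2$ induce zero. $\Box$

\begin{lemma}
There is a natural isomorphism $\iota:1\to(-)_\varphi$ on the stable module category with the following property. For each short exact sequence $E$, some morphism $E\to E_\varphi$ represents $\iota$ on all three terms. In particular, $\iota$ is an isomorphism of triangle functors.
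\end{lemma}

\noindent
{\it Proof.} Choose a grading on each module $N$, and let $\nabla$ multiply each element by its degree. Thus $\nabla(na)=\nabla(n)a+n\partial(a)$, and $\iota_N=1+\zeta\nabla$ is an isomorphism $N\to N_\varphi$. If $N$ has no projective summand, then $\varepsilon^3$ kills it and $N_\varphi=N$. So $\zeta:N\to N_\varphi$ is stably zero for all $N$, by Lemma 8.3. For a homomorphism $u$, the commutator $[\nabla,u]$ is $\Gamma$-linear, and $\iota u-u\iota=\zeta[\nabla,u]$. Hence $\iota$ is stably natural and does not depend on the gradings.

Given $E$, split off projective objects so that $M'$ and $M''$ have no projective summands. Write $\zeta=b_0a_0+b_1a_1$ on $E$, where the two terms factor through $(0\to P\to P)$ and $(P_1\to P_1\to0)$. The linear map $1+b_0\nabla a_0+b_1\nabla a_1$ commutes with the maps of $E$. On each term $N$ of $E$ it equals
$$\iota_N+b_0[\nabla,a_0]+b_1[\nabla,a_1].$$
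Since $a_0$ factors through $M''$, both $a_0$ and $[\nabla,a_0]$ land in $\rad P=(\rad P)_\varphi$. So the second summand is a homomorphism $N\to N_\varphi$ factoring through $P_\varphi$. Since $b_1$ lands in $M'=M'_\varphi$, the third is one factoring through $P_1$. This gives the required morphism. $\Box$\\

\noindent
{\it Proof of Theorem 8.1.} We use Heller's description of pretriangulations \cite[Section 16]{Hel}, as in \cite[Section 8]{Ami}. View a candidate triangle as a complex $P$ of projectives with $P^{i+3}=\Sigma P^i$ and $d^{i+3}=\Sigma d^i$. Let $\mu:\Sigma\to\Omega^{-3}$ be an isomorphism of triangle functors on the stable module category. Call $P$ distinguished if it is acyclic and the identity $\Sigma Z^0P=Z^3P$ represents $\mu$. Heller's theorem says that all axioms except possibly the octahedral axiom then hold. The sequence (8.1) gives such an isomorphism for $\Sigma_0$. We obtain $\mu$ by composing it with $\Sigma_0(\iota):\Sigma\to\Sigma_0$.

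We verify Neeman's form of the octahedral axiom \cite[Definition 1.3.13 and Proposition 1.4.6]{Nee}. It requires that a commutative square between the first maps of two distinguished triangles extend to a morphism whose mapping cone is distinguished. Let $P'$ be the target triangle, and let $P''$ be the source triangle, rotated once and with all signs changed. Both are distinguished. Extend the square to a chain map, not necessarily periodic. Its cone is an acyclic complex $P=P'\oplus P''$ with upper triangular differential, in which the two given maps are the off-diagonal entries of $d^{-1}$ and $d^0$.

Let $E^i$ be the short exact sequence $Z^iP'\to Z^iP\to Z^iP''$. Comparing the injective resolutions of $E^0$ given by (8.1) and by $P$ yields a morphism $\Sigma_0E^0\to E^3$. Lemma 8.4 gives a morphism $\Sigma E^0\to\Sigma_0E^0$, and the composite represents $\mu$ on all three terms. It extends to an upper triangular chain map $\pi^i:\Sigma P^i\to P^{i+3}$. The diagonal entries of $\pi$ are homotopic to identities, because $P'$ and $P''$ are distinguished. After changing $\pi$ by a diagonal homotopy, they are identities.

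Define unitriangular automorphisms $b^i$ of $P^i$ by $b^{-1}=b^0=b^1=1$ and $b^{i+3}=\pi^i\Sigma(b^i)$. The differential $(b^{i+1})^{-1}d^ib^i$ is periodic. It has the same diagonal as $d$, and equals $d$ for $i=-1,0$. It thus defines the mapping cone of a morphism of triangles extending the given square. Its periodicity isomorphism corresponds to $\pi$ under $b$, so this cone is distinguished.

Finally, $S\cong1$ because $\Gamma$ is symmetric. Outer automorphisms of $\Gamma$ act on the commutative algebra $e_0\Gamma e_0$, and $\Sigma^d$ acts by $\varepsilon\mapsto(-1)^d(\varepsilon\pm d\varepsilon^3)$ while fixing the other arrows. So $\Sigma^d\cong1$ exactly when $d$ is even and is zero in $k$. $\Box$\\

We close with the questions that our methods leave open.
\begin{itemize}
\item Theorem 6.1 lists all finite algebraic triangulated categories, but we have not determined which polynomials $f$ give equivalent categories.
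\item We do not know which other finite categories admit non-algebraic suspensions, or which Calabi-Yau dimensions these have.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ami} C. Amiot. \emph{On the structure of triangulated categories with finitely many indecomposables.} Bull. Soc. Math. France 135 (2007), 435--474.

\bibitem{AS} E. Andreu Juan and M. Saor\'in. \emph{The symmetry, period and Calabi-Yau dimension of finite dimensional mesh algebras.} arXiv:1304.0586.

\bibitem{Art} M. Artin. \emph{Coverings of the rational double points in characteristic $p$.} Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem{Asa} H. Asashiba. \emph{On a lift of an individual stable equivalence to a standard derived equivalence for representation-finite self-injective algebras.} Algebr. Represent. Theory 6 (2003), 427--447.

\bibitem{Bia} J. Bia\l kowski. \emph{Deformed mesh algebras of Dynkin type $\mathbb{F}_4$.} arXiv:1810.05205.

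\bibitem{BES1} J. Bia\l kowski, K. Erdmann and A. Skowro\'nski. \emph{Deformed preprojective algebras of generalized Dynkin type.} Trans. Amer. Math. Soc. 359 (2007), 2625--2650.

\bibitem{BES2} J. Bia\l kowski, K. Erdmann and A. Skowro\'nski. \emph{Deformed preprojective algebras of generalized Dynkin type $\mathbb{L}_n$: classification and symmetricity.} J. Algebra 345 (2011), 150--170.

\bibitem{BS} J. Bia\l kowski and A. Skowro\'nski. \emph{Calabi-Yau stable module categories of finite type.} Colloq. Math. 109 (2007), 257--269.

\bibitem{Buc} R.-O. Buchweitz. \emph{Maximal Cohen-Macaulay modules and Tate cohomology.} Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CILLSZ} X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo and C. Zhang. \emph{Pretriangulated categories failing (TR4).} arXiv:2608.09777.

\bibitem{DM} J. D\'iaz Cabrera and F. Muro. \emph{An exotic finite pretriangulated category over any algebraically closed field.} arXiv:2608.15203.

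\bibitem{Dug} A. Dugas. \emph{Resolutions of mesh algebras: periodicity and Calabi-Yau dimensions.} arXiv:1003.4960.

\bibitem{DyM} T. Dyckerhoff and D. Murfet. \emph{The Kapustin-Li formula revisited.} Adv. Math. 231 (2012), 1858--1885.

\bibitem{Eis} D. Eisenbud. \emph{Homological algebra on a complete intersection, with an application to group representations.} Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{ES} K. Erdmann and A. Skowro\'nski. \emph{The stable Calabi-Yau dimension of tame symmetric algebras.} J. Math. Soc. Japan 58 (2006), 97--128.

\bibitem{GL} W. Geigle and H. Lenzing. \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras.} Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{GG} R. Gordon and E. L. Green. \emph{Representation theory of graded Artin algebras.} J. Algebra 76 (1982), 138--152.

\bibitem{Hap} D. Happel. \emph{Triangulated categories in the representation theory of finite-dimensional algebras.} London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

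\bibitem{Hel} A. Heller. \emph{Stable homotopy categories.} Bull. Amer. Math. Soc. 74 (1968), 28--63.

\bibitem{IV} S. O. Ivanov and Y. V. Volkov. \emph{Stable Calabi-Yau dimension of self-injective algebras of finite type.} arXiv:1212.2619.

\bibitem{JM} G. Jasso and F. Muro. \emph{The derived Auslander-Iyama correspondence II: bimodule Calabi-Yau structures.} arXiv:2509.22625.

\bibitem{KST} H. Kajiura, K. Saito and A. Takahashi. \emph{Matrix factorizations and representations of quivers II: type ADE case.} Adv. Math. 211 (2007), 327--362.

\bibitem{Kel} B. Keller. \emph{Calabi-Yau triangulated categories.} Trends in Representation Theory of Algebras and Related Topics, European Math. Soc., 2008, 467--489.

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer. \emph{Triangle singularities, ADE-chains, and weighted projective lines.} Adv. Math. 237 (2013), 194--251.

\bibitem{Mur} F. Muro. \emph{Enhanced finite triangulated categories.} arXiv:1810.10068.

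\bibitem{Nee} A. Neeman. \emph{Triangulated categories.} Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem{RV} A. Rizzardo and M. Van den Bergh. \emph{A $k$-linear triangulated category without an enhancement.} Ann. of Math. 191 (2020), 393--437.

\bibitem{Sch} T. Schedler. \emph{Zeroth Hochschild homology of preprojective algebras over the integers.} Adv. Math. 299 (2016), 451--542.

\bibitem{Tak} Y. Takashima. \emph{Singularity categories of simple singularities in positive characteristic.} arXiv:2608.27738.

\bibitem{XZ} J. Xiao and B. Zhu. \emph{Locally finite triangulated categories.} J. Algebra 290 (2005), 473--490.

\bibitem{Yos} Y. Yoshino. \emph{Cohen-Macaulay modules over Cohen-Macaulay rings.} London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

\end{thebibliography}
\end{document}
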